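\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem*{proposition*}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{question*}{Question}

\newcommand{\E}{\mathbb E}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\title[Nonzero character values]
{How often a character value is nonzero for the symmetric group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A random irreducible character of $\mathfrak S_n$ is nonzero at a random
permutation with probability
$\exp\bigl(-\pi\sqrt{2n/3}+(\kappa+o(1))n^{2/5}\bigr)$, where
$\kappa=5(3/4)^{2/5}\Gamma(2/3)^{3/5}$. This sharpens Miller's theorem
that the probability tends to zero.
\end{abstract}
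\maketitle

\section{Introduction}

Pick an irreducible character $\chi$ of $\mathfrak S_n$ and a permutation
$g\in\mathfrak S_n$, independently and uniformly. Miller~\cite{M} proved
that the probability $P_n$ of $\chi(g)=0$ tends to one. How fast does it
do so? The trivial character gives $1-P_n\geq 1/p_n$, where
$p_n=\exp(\pi\sqrt{2n/3}+O(\log n))$ is the number of partitions of $n$.
We show that this lower bound has the right leading term in the exponent,
and we find the next term.

\begin{theorem*}
As $n\to\infty$,
\[
1-P_n=\frac{\exp\bigl((\kappa+o(1))\,n^{2/5}\bigr)}{p_n},
\qquad
\kappa=5\Bigl(\frac34\Bigr)^{2/5}\Gamma\Bigl(\frac23\Bigr)^{3/5}
=5.345\ldots.
\]
Moreover, $1-P_n\leq C\exp(\kappa n^{2/5})/p_n$ for all $n$, with an
absolute constant $C$.
\end{theorem*}

The alternating group has the same rate.

\begin{corollary*}
A uniformly random irreducible character of $\mathfrak A_n$ is nonzero at
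an independent, uniformly random element of $\mathfrak A_n$ with
probability $\exp\bigl((\kappa+o(1))n^{2/5}\bigr)/p_n$.
\end{corollary*}

Section~\ref{S:proofs} contains the proofs. Section~\ref{S:remarks}
compares the results with earlier work and describes a typical pair with
$\chi(g)\neq0$.

\section{Proofs}\label{S:proofs}

The theorem rests on three lemmas. The first gives the upper bound. The
second writes certain character values as signed counts of matchings, and
the third shows that enough of these counts are nonzero.

Write $\chi^\lambda(\mu)$ for the value of the character indexed by
$\lambda$ at cycle type $\mu$. If $\mu$ has $m_i$ parts equal to $i$, then
a random permutation has type $\mu$ with probability $1/z_\mu$, where
$z_\mu=\prod_i i^{m_i}m_i!$. We must therefore estimate
\[
E_n=p_n(1-P_n)=\sum_{\chi^\lambda(\mu)\neq0}z_\mu^{-1},
\]
the sum being over pairs of partitions of $n$. We use Frobenius notation
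$\lambda=(\ba\,|\,\bb)$. Thus $a_1>\dots>a_k\geq0$ and
$b_1>\dots>b_k\geq0$ are the arm and leg lengths of the diagonal cells,
$k$ is the rank of $\lambda$, and the principal hooks have lengths
$h_i=a_i+b_i+1$. Throughout, we put
\begin{equation}\label{E:tr}
t=\Bigl(\frac{4\Gamma(2/3)}{3n}\Bigr)^{3/5},\qquad
r=\Gamma(2/3)\,t^{-2/3},
\end{equation}
so that $tn=4r/3$ and $5r=\kappa n^{2/5}$.

\begin{lemma}\label{L:upper}
If $\lambda=(\ba\,|\,\bb)$ and $\chi^\lambda(\mu)\neq0$, then
\[
\prod_i(a_i+1)(b_i+1)\leq\prod_j(1+\mu_j/2)^2 .
\]
\end{lemma}

\begin{proof}
We begin with a standard consequence of the Murnaghan--Nakayama
rule~\cite[2.4.7]{JK}. Remove the parts of $\mu$ smallest first. Since
$\chi^\lambda(\mu)\neq0$, for each $j$ there is a diagram
$\nu\subseteq\lambda$ of size $\mu_1+\dots+\mu_j$ which is a union of $j$
rim hooks. A rim hook has at most one diagonal cell, so $\nu$ lies in the
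first $j$ principal hooks of $\lambda$. Hence
$\mu_1+\dots+\mu_j\leq h_1+\dots+h_j$ for all $j$, where both sequences
are padded with zeros. The majorization inequality for the concave
function $\log(1+x/2)$ now gives $\prod(1+h_i/2)\leq\prod(1+\mu_j/2)$.
Finally, $(a_i+1)(b_i+1)\leq(1+h_i/2)^2$.
\end{proof}

For arbitrary $\ba,\bb,\bc\in\mathbb Z_{\geq0}^k$, define
\[
X(\ba,\bb,\bc)=\sum_{\sigma,\tau\in\mathfrak S_k}\sgn(\sigma\tau)
\prod_{i=1}^k\mathbf 1\{a_{\sigma(i)}+b_{\tau(i)}=c_i\}.
\]
This is alternating in $\ba$ and in $\bb$, and symmetric in $\bc$. It
vanishes unless $|\ba|+|\bb|=|\bc|$, where $|\cdot|$ denotes the sum of
the entries. Part (i) of the next lemma is a form of Stanley's formula for
the lowest-order terms of a Schur function~\cite[Theorem~5.2]{St}; see
also~\cite{CS}.

\begin{lemma}\label{L:X}
{\rm(i)} If $\lambda=(\ba\,|\,\bb)$ has rank $k$, and $\mu$ is a partition
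of the same size with parts $c_1+1,\dots,c_k+1$, then
$\chi^\lambda(\mu)=\pm X(\ba,\bb,\bc)$.

{\rm(ii)} Let $(\ba,\bb,\bc)$ be the concatenation of $(\ba',\bb',\bc')$
and $(\ba'',\bb'',\bc'')$. Suppose that $\max\ba'<\min\ba''$,
$\max\bb'<\min\bb''$ and $|\ba'|+|\bb'|=|\bc'|$. Then
\[
X(\ba,\bb,\bc)=X(\ba',\bb',\bc')\,X(\ba'',\bb'',\bc'').
\]
\end{lemma}

\begin{proof}
Regard the Schur function $s_\lambda$ as a polynomial in $x_0,x_1,\dots$,
where $x_c$ is the power sum of degree $c+1$ divided by $c+1$. Then
$\chi^\lambda(\mu)$ is the constant
$\partial_{x_{c_1}}\cdots\partial_{x_{c_k}}s_\lambda$. The hook function
$s_{(a|b)}$ has no constant term and has linear part $(-1)^bx_{a+b}$. By
Giambelli's identity $s_\lambda=\det(s_{(a_i|b_j)})$, the part of
$s_\lambda$ of degree $k$ in the $x$'s is $\pm\det(x_{a_i+b_j})$.
Differentiating this determinant gives (i).

For (ii), let $k'$ be the length of $\bc'$. In a nonzero term of $X$, the
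entries of $\bc'$ are matched with $k'$ entries of $\ba$ and $k'$ entries
of $\bb$ whose total is $|\ba'|+|\bb'|$. This is the least possible total,
and only $\ba'$ and $\bb'$ attain it. So $\sigma$ and $\tau$ preserve the
two blocks.
\end{proof}

Let $I=\{0,\dots,\ell-1\}$ and $J=\{0,\dots,2\ell-2\}$. Let $T(\ell,s)$ be
the number of triples in $I^s\times I^s\times J^s$ at which $X\neq0$. The
main point of the paper is that the trivial bound
$T(\ell,s)\leq(2\ell^3)^s$ is nearly attained.

\begin{lemma}\label{L:many}
Fix $B>1$. As $\ell\to\infty$, uniformly for
$B^{-1}\leq s/\ell^{3/5}\leq B$,
\[
T(\ell,s)=(2\ell^3)^se^{o(s)}.
\]
\end{lemma}

We shall choose the entries of $\bc$ one at a time, as in a random greedy
packing (compare~\cite{Sp}). To rule out cancellation we keep the signed
sum of all partial matchings, as a vector in an exterior algebra. Two
devices are borrowed. In Step~3 we bound a quartic operator through
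anticommutators of cubic ones, as does Christiansen~\cite{C}, who traces
the idea to Bell. Step~5 is in the spirit of Yau's relative entropy
method~\cite{Y}.

We also need McDiarmid's inequality~\cite{Mc}: if $F$ is a function of $m$
independent variables, and changing one variable changes $F$ by at most
$A/m$, then $\mathbb P(F-\E F\geq x)\leq\exp(-2mx^2/A^2)$ for $x\geq0$.
For $F\geq0$ we have $F^2\leq2(\E F)^2+2(F-\E F)_+^2$, and so
\begin{equation}\label{E:mcd}
\log\E\exp(\beta mF^2)\ll 1+m(\E F)^2
\end{equation}
whenever $\beta>0$ is small enough in terms of $A$.

\begin{proof}[Proof of Lemma~\ref{L:many}]
Fix $0<\eps<1$, and put $N=\lceil(1+\eps)s\rceil$ and
$\delta=\ell^{-1/10}$. In this proof $\ell$ is large, and constants may
depend on $\eps$ and $B$. We always have $0\leq k\leq s$ and $m=N-k$, so
that $m\asymp N\asymp\ell^{3/5}$.

\smallskip
\emph{Step 1: weights.}
For a constant $M$, consider the probability distribution
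\[
\rho(a,b)=Z^{-1}e^{-M^2(a-b)^2/\ell^2}=u(a)u(b)w(a+b)
\]
on $I^2$, where $u(a)=e^{-2M^2a^2/\ell^2}$ and
$w(c)=Z^{-1}e^{M^2c^2/\ell^2}$. Let $\alpha$ be the common law of $a$ and
of $b$, and let $\gamma$ be the law of $a+b$. Comparing sums with
integrals gives
\[
Z\alpha(a)\leq1+\ell\sqrt\pi/M,\qquad Z\gamma(c)\leq1+\ell\sqrt\pi/(2M).
\]
Also $Z/\ell^2$ tends to $\int_0^1\!\int_0^1e^{-M^2(x-y)^2}dx\,dy$, which
is asymptotic to $\sqrt\pi/M$ as $M\to\infty$. So we can fix $M=M(\eps)$
such that
\begin{equation}\label{E:flat}
\max\alpha\leq\frac{1+\eps}{\ell},\qquad
\max\gamma\leq\frac{1+\eps}{2\ell}.
\end{equation}
Put $K(a,b)=\rho(a,b)/(\alpha(a)\alpha(b))$. Then $K\asymp1$, and $K$ has
$\alpha$-mean one in each variable separately. Note also that $u\leq1$ and
$w\ll\ell^{-2}$.

\smallskip
\emph{Step 2: a second moment.}
For a finite ordered set $S$, give
$\bigwedge\mathbb C^S\otimes\bigwedge\mathbb C^S$ the orthonormal basis
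$e_U\otimes e_V$, where $U,V\subseteq S$. Write $v(U,V)$ for the
coordinates of $v$, and put $v_0=e_\emptyset\otimes e_\emptyset$. Say that
$v$ has degree $k$ if it is supported on $|U|=|V|=k$. Let $\xi_i$ and
$\eta_i$ be left exterior multiplication by $e_i$ in the first and the
second factor. Then
\[
\xi_i\xi_j+\xi_j\xi_i=0,\qquad
\xi_i^*\xi_j+\xi_j\xi_i^*=\mathbf 1\{i=j\},
\]
and $\xi_i^*\xi_i$ projects onto the coordinates with $i\notin U$. The
$\eta$'s behave in the same way, and operators on different factors
commute. We shall twice use the inequality
\begin{equation}\label{E:anti}
\|G\|^2\leq\|G^*G+GG^*\|,
\end{equation}
which holds for every operator $G$.

Given labels $a_i,b_i\in I$ for $i\in S$, and a positive function $f$ on
$I$, define commuting operators
\begin{equation}\label{E:theta}
\theta_c=\sum_{i,j:\ a_i+b_j=c}\sqrt{f(a_i)f(b_j)w(c)}\;\xi_i\eta_j
\qquad(c\in J).
\end{equation}
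Expanding the product shows that $v=\theta_{c_1}\cdots\theta_{c_k}v_0$
satisfies
\begin{equation}\label{E:coef}
|v(U,V)|^2=X(\ba_U,\bb_V,\bc)^2
\prod_{i\in U}f(a_i)\prod_{j\in V}f(b_j)\prod_{i=1}^kw(c_i)
\end{equation}
for $|U|=|V|=k$, where $\ba_U=(a_i)_{i\in U}$ and $\bb_V=(b_j)_{j\in V}$.

We claim that
\begin{equation}\label{E:mass}
W_k:=\frac1{k!^2}\sum_{\ba,\bb\in I^k,\ \bc\in J^k}X(\ba,\bb,\bc)^2
\prod_{i=1}^ku(a_i)u(b_i)w(c_i)\leq e^{O(k^2/\ell)}.
\end{equation}
To see this, take $S=I$, $a_i=b_i=i$ and $f=u$. By \eqref{E:coef},
$W_k=\sum_\bc\|\theta_{c_1}\cdots\theta_{c_k}v_0\|^2$. Two different pairs
$(a,b)$ with the same sum differ in both entries, so the cross terms
cancel in
\[
\theta_c^*\theta_c-\theta_c\theta_c^*
=\sum_{a+b=c}\rho(a,b)
(\xi_a^*\xi_a\eta_b^*\eta_b-\xi_a\xi_a^*\eta_b\eta_b^*)\leq\gamma(c).
\]
Next let $\xi(z)=\sum_a\sqrt{u(a)}z^a\xi_a^*$ and
$\eta(z)=\sum_b\sqrt{u(b)}z^b\eta_b^*$, with $z$ uniform on the unit
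circle. By \eqref{E:anti}, $\|\xi(z)\|^2\leq\ell$. For $v$ of degree $k$,
two applications of Parseval's identity give
\[
\sum_c\|\theta_c^*v\|^2\ll\ell^{-2}\,\E\|\xi(z)\eta(z)v\|^2
\leq\ell^{-1}\sum_b\|\eta_b^*v\|^2=\frac k\ell\|v\|^2.
\]
Hence $\sum_c\|\theta_cv\|^2\leq(1+O(k/\ell))\|v\|^2$, and \eqref{E:mass}
follows by induction.

\smallskip
\emph{Step 3: off-diagonal terms.}
From now on $S=\{1,\dots,N\}$ and $f=u/\alpha$, so that the coefficients
in \eqref{E:theta} are $\sqrt{K(a_i,b_j)}$. Draw the $2N$ labels
$\omega=(a_1,\dots,a_N,b_1,\dots,b_N)$ independently from $\alpha$. For
$|U|=|V|=k$ put
\[
\gamma_{U,V}(c)=m^{-2}\sum_{i\notin U,\ j\notin V}
K(a_i,b_j)\mathbf 1\{a_i+b_j=c\}.
\]
We claim that there is an event $\mathcal G$ of probability at least $1/2$
on which, for all $k\leq s$ and all unit vectors $v$ of degree $k$,
\begin{equation}\label{E:diag}
\sum_c\Bigl|m^{-2}\|\theta_cv\|^2
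-\sum_{U,V}|v(U,V)|^2\gamma_{U,V}(c)\Bigr|\ll\delta.
\end{equation}

Expand $\theta_c^*\theta_c$ in the monomials
$\xi_i^*\xi_{i'}\eta_j^*\eta_{j'}$. Those with $(i,j)=(i',j')$ give
exactly the sum over $U,V$. After choosing a sign for each $c$, we can
therefore write the left side of \eqref{E:diag} as
$m^{-2}\langle v,Hv\rangle$, where $H$ is a combination, with bounded
coefficients, of the monomials for which $(i,j)\neq(i',j')$ and
\begin{equation}\label{E:quad}
a_i-a_{i'}+b_j-b_{j'}=0.
\end{equation}
Let $L_0$ be the number of these with $i=i'$ or $j=j'$. By \eqref{E:flat},
$\E L_0\ll N^3/\ell$.

Write the rest of $H$ as $\sum_i\xi_i^*G_i$. Here $G_i$ is a combination
of the operators $\xi_{i'}\eta_j^*\eta_{j'}$, indexed by the triples
$(i',j,j')$ that satisfy $i'\neq i$, $j\neq j'$ and \eqref{E:quad}. Say
that two triples \emph{meet} if they have the same $i'$ or their sets
$\{j,j'\}$ intersect. Let $L_i$ count the ordered pairs of triples
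indexing $G_i$ that meet. If two triples do not meet, the operator of one
anticommutes with the adjoint of the other. So \eqref{E:anti} gives
$\|G_i\|^2\ll L_i$, and
\[
\|H\|\ll L_0+\sum_{i=1}^N\sqrt{L_i}.
\]
The right side depends only on $\omega$. For fixed $i$, different triples
give different linear forms in \eqref{E:quad}. Two such forms are linearly
independent, since $a_i$ has coefficient one in each, and so both vanish
with probability $O(\ell^{-2})$. Thus
$\E L_i\ll N^3/\ell+N^5/\ell^2\ll N^5/\ell^2$. Our bound for $\|H\|$
therefore has mean $O(N^{7/2}/\ell)=O(\delta N^2)$, and Markov's
inequality supplies $\mathcal G$.

\smallskip
\emph{Step 4: independent unused labels.}
Put
\[
\Delta=\|\gamma_{U,V}-\gamma\|_1,\qquad
Y=\Bigl|\sum_c\gamma_{U,V}(c)-1\Bigr|.
\]
These depend only on the $2m$ labels $a_i$, $b_j$ with $i\notin U$,
$j\notin V$. Let $\E_0$ denote expectation when $U,V$ are fixed and these
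labels are independent with law $\alpha$. We claim that for some constant
$\beta>0$,
\begin{equation}\label{E:mgf}
\log\E_0\exp\bigl(\beta s(Y+\Delta^2)\bigr)\ll\delta s.
\end{equation}
By the Cauchy--Schwarz inequality we may treat $\Delta^2$ and $Y$
separately, and we may replace $s$ by $m$ in the exponent.

The variable $\gamma_{U,V}(c)$ has mean $\gamma(c)$. Terms with no common
index are independent, so its variance is
$O(m^{-2}\ell^{-1}+m^{-1}\ell^{-2})$. Hence
$\E_0\Delta\ll\ell^{1/2}/m+m^{-1/2}\ll\delta$. Changing one label changes
$\Delta$ by $O(1/m)$, so \eqref{E:mcd} gives
$\log\E_0e^{\beta m\Delta^2}\ll1+\delta^2m$.

For $Y$, let $\varphi(b)=m^{-1}\sum_{i\notin U}(K(a_i,b)-1)$, so that
$mY=|\sum_{j\notin V}\varphi(b_j)|$. The function $\varphi$ is bounded and
has $\alpha$-mean zero. Let $F$ be its norm in $L^2(\alpha)$. Averaging
first over the $b_j$, and using $e^x\leq1+x+x^2$ for $|x|\leq1$, we get
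$\E_0e^{\beta mY}\leq2\,\E_0e^{\beta^2mF^2}$ for small $\beta$. Now
$\E_0F^2\ll1/m$, and changing one $a_i$ changes $F$ by $O(1/m)$. So
\eqref{E:mcd} gives $\E_0e^{\beta mY}\ll1$. This proves \eqref{E:mgf}.

\smallskip
\emph{Step 5: choosing $\bc$.}
Draw $\omega$ conditioned on $\mathcal G$, and start from $v_0$. Given a
nonzero $v_k$ of degree $k<s$, put
\[
q_k(c)=\frac{\|\theta_cv_k\|^2}{m^2\|v_k\|^2},\qquad R_k=\sum_cq_k(c).
\]
By \eqref{E:diag}, $R_k\geq\min K-O(\delta)\gg1$. Choose $c_{k+1}$ with
law $q_k/R_k$, and set $v_{k+1}=\theta_{c_{k+1}}v_k$, which is again
nonzero. We show that this law stays close to $\gamma$.

Fix $k$. After $k$ steps, choose $(U,V)$ with probability
$|v_k(U,V)|^2/\|v_k\|^2$, and let $d_k$ be the mean of $Y+\Delta^2$ in
this experiment. Put $\Lambda=-\sum_{j<k}\log R_j$ and
$(N)_k=N(N-1)\cdots(N-k+1)$. The transition probabilities telescope: given
$\omega$, a possible outcome $(c_1,\dots,c_k,U,V)$ has probability
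$e^\Lambda|v_k(U,V)|^2/(N)_k^2$. By \eqref{E:coef}, a possible outcome
$(\omega,c_1,\dots,c_k,U,V)$ therefore has probability at most
$2e^\Lambda Q$, where
\[
Q=\frac{X(\ba_U,\bb_V,\bc)^2}{(N)_k^2}
\prod_{i\in U}u(a_i)\prod_{j\in V}u(b_j)\prod_{i=1}^kw(c_i)
\prod_{i\notin U}\alpha(a_i)\prod_{j\notin V}\alpha(b_j).
\]
Regard $Q$ as a measure on all tuples $(\omega,\bc,U,V)$ with
$|U|=|V|=k$, including those with $\omega\notin\mathcal G$. Its total mass
is $W_k$, and under it the unused labels are independent with law
$\alpha$. Jensen's inequality, \eqref{E:mass} and \eqref{E:mgf} give
\[
\beta sd_k-\E\Lambda
\leq\log\E\,e^{\beta s(Y+\Delta^2)-\Lambda}
\leq\log\bigl(2W_k\,\E_0e^{\beta s(Y+\Delta^2)}\bigr)\leq O(\delta s).
\]
On the other hand, \eqref{E:diag} and $R_j\gg1$ give
$\E|\log R_j|\ll\E|R_j-1|\ll\delta+d_j$. So for a constant $A$,
\[
d_k\leq A\delta+\frac As\sum_{j<k}d_j .
\]
By induction $d_k\leq A\delta(1+A/s)^k\ll\delta$. Using \eqref{E:diag}
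once more, we obtain
\begin{equation}\label{E:close}
\E\|q_k/R_k-\gamma\|_1\leq2\,\E\|q_k-\gamma\|_1
\ll\delta+\sqrt{d_k}\ll\sqrt\delta\qquad(k<s).
\end{equation}

\smallskip
\emph{Step 6: counting.}
Let $D=2\ell/(1+\eps)$, so that $\gamma\leq1/D$. For $1/D<x\leq1$ we have
$x\log(Dx)\leq(x-1/D)(1+\log D)$. Hence any distribution $q$ on $J$ has
entropy
\[
\log D-\sum_cq(c)\log(Dq(c))\geq\log D-(1+\log D)\|q-\gamma\|_1.
\]
By \eqref{E:close} and the chain rule, the entropy of $(c_1,\dots,c_s)$
given $\omega$ is at least $s\log D-o(s)$.

Let $\mathcal C(\omega)$ be the set of $\bc\in J^s$ with
$\theta_{c_1}\cdots\theta_{c_s}v_0\neq0$. Our sequence always lies in this
set, so its conditional entropy is at most
$\log\E\bigl(|\mathcal C(\omega)|\bigm|\mathcal G\bigr)$. Each
$\bc\in\mathcal C(\omega)$ has $X(\ba_U,\bb_V,\bc)\neq0$ for some $U,V$ of
size $s$. Dropping the conditioning and using \eqref{E:flat}, we find
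\[
\tfrac12D^se^{-o(s)}\leq\E|\mathcal C(\omega)|
\leq\binom Ns^2\Bigl(\frac{1+\eps}\ell\Bigr)^{2s}T(\ell,s).
\]
Finally, $s^{-1}\log\binom Ns\to(1+\eps)\log(1+\eps)-\eps\log\eps$, which
tends to zero with $\eps$. As $\eps$ was arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem]
By Lemma~\ref{L:upper},
\begin{equation}\label{E:split}
E_n\leq
\Bigl(\sum_{\lambda\vdash n}\prod_i(a_i+1)^{-1/3}(b_i+1)^{-1/3}\Bigr)
\Bigl(\sum_{\mu\vdash n}z_\mu^{-1}\prod_j(1+\mu_j/2)^{2/3}\Bigr).
\end{equation}
Insert the factor $e^{t(n-|\lambda|)}$ in the first sum, and extend the
sum to all partitions. Since $|\lambda|=\sum(a_i+\frac12)+\sum(b_i+\frac12)$,
the result is at most
\[
e^{tn}\prod_{m\geq1}\bigl(1+m^{-1/3}e^{-t(m-1/2)}\bigr)^2
\leq\exp\bigl(tn+2r+O(1)\bigr).
\]
Here we used
$\sum_m m^{-1/3}e^{-tm}\leq\int_0^\infty x^{-1/3}e^{-tx}dx=r$ and
$tr\ll1$. In the same way, with $t/2$ in place of $t$, the second sum is
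at most
\[
\exp\Bigl(\frac{tn}2+\sum_{m\geq1}\frac{(1+m/2)^{2/3}}m\,e^{-tm/2}\Bigr)
\leq\exp\Bigl(\frac{tn}2+r+O(1)\Bigr),
\]
because $(1+m/2)^{2/3}/m=2^{-2/3}m^{-1/3}+O(m^{-4/3})$. As $tn=4r/3$, we
conclude that $E_n\ll e^{5r}$. This is the upper bound.

For the lower bound, fix $0<\eps<1$ and put $\ell=\lfloor\sqrt n\rfloor$.
Let $j$ range over the integers for which $y_j=tj\ell$ lies in
$[\eps,1/\eps]$. These $j$ have order $n^{1/10}$, and the spacing $t\ell$
of the $y_j$ tends to zero. Put
\[
s_j=\bigl\lfloor\ell(j\ell)^{-1/3}e^{-y_j}\bigr\rfloor
\sim t^{-2/3}\cdot t\ell\cdot y_j^{-1/3}e^{-y_j}.
\]
Then $s_j\asymp\ell^{3/5}$ uniformly in $j$. For each $j$ choose one of
the $T(\ell,s_j)$ triples with $X\neq0$. Add $j\ell$ to each of its $a$'s
and $b$'s, and $2j\ell$ to each of its $c$'s; this does not change $X$.
Concatenate these blocks in increasing order of $j$. The sum of all the
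numbers $c+1$ is asymptotic to
\[
\sum_j2j\ell s_j\sim2t^{-5/3}\int_\eps^{1/\eps}y^{2/3}e^{-y}dy .
\]
Since $2t^{-5/3}\Gamma(5/3)=n$, the sum falls short of $n$ by an amount
$n'\gg_\eps n$.

We make up the difference with blocks of length one, of the form
\[
\bigl(\lfloor(h-1)/2\rfloor,\ \lceil(h-1)/2\rceil,\ h-1\bigr).
\]
Append either one such block with $h=n'$, or two with
$h=\lfloor n'/3\rfloor$ and $h=n'-\lfloor n'/3\rfloor$, whichever makes
the total length congruent to $n$ modulo $2$. For large $n$,
Lemma~\ref{L:X}(ii) shows that $X\neq0$ at the resulting triple. After
sorting, its $a$'s and $b$'s are the Frobenius coordinates of a partition
$\lambda$ of $n$, and the numbers $c+1$ form the cycle type $\mu$ of an
even permutation. By Lemma~\ref{L:X}(i), $\chi^\lambda(\mu)\neq0$.

The pair $(\lambda,\mu)$ determines the chosen triples up to reordering
within each block. It therefore arises from $\prod_js_j!^3/\prod_im_i!$
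choices, where the $m_i$ are the multiplicities in $\mu$. Let $E_n^+$ be
the part of $E_n$ contributed by cycle types of even permutations. Since
$z_\mu=\prod\mu_i\prod m_i!$, we get
\[
E_n\geq E_n^+\geq
n^{-2}\prod_j\frac{T(\ell,s_j)}{s_j!^3\,(2(j+1)\ell)^{s_j}} .
\]
By Lemma~\ref{L:many} and Stirling's formula, the $j$th factor is
\[
\Bigl(\frac{e^3\ell^3}{s_j^3\,j\ell}\Bigr)^{s_j}e^{o(s_j)}
=\exp\bigl((3+3y_j+o(1))s_j\bigr),
\]
uniformly in $j$. Hence
\[
\log E_n^+\geq
t^{-2/3}\Bigl(\int_\eps^{1/\eps}(3+3y)y^{-1/3}e^{-y}dy-o(1)\Bigr).
\]
As $\eps\to0$ the integral tends to
$3\Gamma(2/3)+3\Gamma(5/3)=5\Gamma(2/3)$. So $\log E_n^+$ and $\log E_n$
are both asymptotic to $5r=\kappa n^{2/5}$.
\end{proof}

The construction used only even permutations, so it also applies to
$\mathfrak A_n$.

\begin{proof}[Proof of Corollary]
Recall the irreducible characters of $\mathfrak A_n$ from
\cite[\S2.5]{JK}. Each pair of distinct conjugate partitions
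$\lambda,\lambda'$ gives one, the common restriction of $\chi^\lambda$ and
$\chi^{\lambda'}$. Each self-conjugate $\lambda$ gives two, whose sum is
the restriction of $\chi^\lambda$. These two both equal $\chi^\lambda/2$
except at the cycle type $(h_1,h_2,\dots)$, where $\chi^\lambda=\pm1$.

It follows that for every $g\in\mathfrak A_n$, the numbers of irreducible
characters of $\mathfrak A_n$ and of $\mathfrak S_n$ that are nonzero at
$g$ agree within a factor of two. Taking $g=1$ shows that $\mathfrak A_n$
has $\asymp p_n$ irreducible characters. The probability in question is
therefore $\asymp E_n^+/p_n$.
\end{proof}

\section{Remarks}\label{S:remarks}

\subsection{}
The closest earlier result is Miller's theorem itself. We know of no
previous determination of its rate; the recent account in~\cite{DHLO}
records only the limit. Miller's proof uses column orthogonality, and the
optimal form of his inequality~\cite{M} reads
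\[
E_n\leq\sum_{\mu\vdash n}\min(1,p_n/z_\mu).
\]
This cannot give our upper bound. Indeed, for large $n$, each $\mu$ with
$k=\lfloor\sqrt n/\log n\rfloor$ parts has $z_\mu\leq n^k\leq p_n$, and
there are at least $\binom{n-1}{k-1}/k!\geq\exp(\sqrt n/\log n)$ such
$\mu$.

Later work has treated other groups and other measures. Gallagher, Larsen
and Miller~\cite{GLM} proved the analogous limit for ${\rm GL}(n,q)$. When
the class of $\mathfrak S_n$, rather than the element, is chosen
uniformly, Miller and Scheinerman~\cite{MS} conjecture that the
probability of a zero is asymptotic to $2/\log n$. Peluse and
Soundararajan~\cite{PS} proved this asymptotic for the zeros produced by
three standard criteria. Our theorem does not bear on that conjecture,
since the classes that dominate $E_n$ are a vanishing fraction of all
classes.

\subsection{}
Because the two bounds match, we can describe a typical nonzero value.
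Let $t$ and $r$ be as in \eqref{E:tr}.

\begin{proposition*}
Choose $(\chi^\lambda,g)$ uniformly among the pairs with
$\chi^\lambda(g)\neq0$. Let $\lambda=(\ba\,|\,\bb)$, and let $g$ have type
$\mu$. Fix an interval $\mathcal I\subseteq(0,\infty)$, and let $L$ be any
one of
\[
\#\{i:t(a_i+1)\in\mathcal I\},\qquad
\#\{i:t(b_i+1)\in\mathcal I\},\qquad
\#\{i:t\mu_i/2\in\mathcal I\}.
\]
Then $L/r$ tends in probability to
$\phi=\Gamma(2/3)^{-1}\int_{\mathcal I}x^{-1/3}e^{-x}dx$. In particular,
the rank of $\lambda$ and the number of cycles of $g$ are both
$(\kappa/5+o(1))n^{2/5}$ with probability tending to one.
\end{proposition*}

\begin{proof}
Fix a real number $y$, and repeat the estimate of \eqref{E:split} with
each pair weighted by $e^{yL}$. One of the three sums over $m$ that
contributed $r$ to the exponent now has its terms corresponding to
$\mathcal I$ multiplied by $e^y$. That sum becomes
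$(1+(e^y-1)\phi+o(1))r$. Dividing by $E_n=e^{5r+o(r)}$ gives
\[
\E\,e^{yL}\leq\exp\bigl((e^y-1)\phi r+o(r)\bigr).
\]
Now apply Markov's inequality with small $y$ of either sign.
\end{proof}

By contrast, an unconditioned random permutation has about $\log n$
cycles. This is the result of Goncharov used in~\cite{M}.

\subsection{}
Our upper bound for $\log E_n$ has a bounded error term, but the proof of
Lemma~\ref{L:many} gives no power saving in the lower bound.

\begin{question*}
Is there a $\vartheta<2/5$ such that
$\log E_n=\kappa n^{2/5}+O(n^\vartheta)$?
\end{question*}

\end{document}
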